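# A one-variable proof of the sharp decay estimates for the discrete Klein–Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuenin and Ikromov proved that the Klein–Gordon propagator on $\mathbb Z^d$ decays like $t^{-3/4}$, $t^{-7/6}$ and $t^{-3/2}\log t$ for $d=2,3,4$. We give one short proof of all three bounds. The propagator is reduced to an integral in a single variable, which is estimated by van der Corput's lemma and an elementary inequality. No singularity theory, Newton polyhedra or numerical computation is used.

## 1. Introduction

Let
$$
\omega(\xi)=\Big(1+\sum_{j=1}^d(2-2\cos\xi_j)\Big)^{1/2},\qquad
I_a(t,x)=\int_{[0,2\pi]^d}e^{i(x\cdot\xi-t\omega(\xi))}a(\xi)\,d\xi .
$$

**Theorem 1** ([CI, Theorem 1 and Remark 1(iii)]). *Let $a$ be smooth on $[0,2\pi]^d$. There is a constant $C$ such that, for all $t\in\mathbb R$ and $x\in\mathbb R^d$,*
$$
|I_a(t,x)|\le C\begin{cases}(1+|t|)^{-3/4},&d=2,\\ (1+|t|)^{-7/6},&d=3,\\ (1+|t|)^{-3/2}\log(2+|t|),&d=4.\end{cases}
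$$

### Previous proofs

The case $d=2$ is due to Borovyk and Goldberg [BG]. It followed work of Schultz [Sc] on the lattice wave equation and of Stefanov and Kevrekidis [SK] in dimension one.

Cuenin and Ikromov [CI] classify the critical points of the phase separately in each dimension. They find singularities of types $A_k$, $D_4^-$ and $T_{4,4,4}$, and invoke the uniform estimates of Duistermaat and Karpushkin. For $d=3$, one step relies on solving a polynomial system numerically. Bi, Cheng and Hua [BCH] treat the related wave equation by Newton polyhedra.

You and Zhan [YZ] recently found an elementary argument for $d\ge4$. It is written for the wave equation, and they note that it also applies to Klein–Gordon. They express the kernel as an integral of a product of Bessel functions and take absolute values; see also [Ch1].

For $d=2,3$ that argument gives only $t^{-1/2}$ and $t^{-1}$. Accordingly, Cheng [Ch2], who proves the same rates for fourth-order Schrödinger equations, uses it for $d\ge4$ but returns to Newton polyhedra and the Varchenko–Karpushkin theory for $d=2,3$.

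### What is new

We show that the one-variable representation also gives the sharp bounds for $d=2,3$, provided its oscillation is kept. The new ingredient is Lemma 4, a lower bound for the derivatives of one explicit function of one variable. It is uniform in the velocity $x/t$. It therefore replaces the classification of critical points, the numerical step, and the theorems on stability under perturbation.

The case $d=4$ follows in one line from the same reduction. There the idea is that of [YZ], and we claim no novelty for it.

The reduction uses a subordination formula, as in Müller and Seeger [MS], and separation of variables for the Schrödinger group, as in [SK]. A phase similar to our $\psi$ appears in [Ch2], where it is used to bound the multiplicity of a fixed critical point with all $\cos\xi_j\ne0$. Lemma 4 is quantitative and stays effective as the cosines tend to zero, which is where the slowest decay occurs.

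### Tools and conventions

We use *van der Corput's lemma* [St, p. 334]: if $k\ge2$, $\phi$ is smooth and real, and $|\phi^{(k)}|\ge\lambda>0$ on an interval $J$, then
$$
\Big|\int_Je^{i\phi}w\Big|\le C_k\lambda^{-1/k}\big(\|w\|_{L^\infty(J)}+\|w'\|_{L^1(J)}\big).
$$
We also use stationary phase for the phase $y^2$ on $\mathbb R$, and textbook formulas for Bessel functions, stated where they are needed.

Sections 2–4 prove Theorem 1 for periodic $a$ and $x\in\mathbb Z^d$, which is the case arising from the equation. Section 5 removes these two restrictions. An appendix shows that the rates are optimal.

By conjugation and the trivial bound, we may assume that $t$ is large and positive. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ never depend on $t$, on $x$, or on the velocities $v_j$ below. We put
$$
A=d+\tfrac12,\qquad S=[\tfrac16,3],\qquad h=t^{-2/3}.
$$

## 2. Reduction to one variable

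If $a=b\sum_kc_ke^{ik\cdot\xi}$, then $I_a(t,x)=\sum_kc_kI_b(t,x+k)$. Hence
$$
\sup_x|I_a(t,x)|\le\|c\|_{\ell^1}\sup_x|I_b(t,x)|. \tag{1}
$$
This lets us choose a convenient amplitude.

Fix a smooth $\chi$ supported in $S$ and equal to $1$ on $[\frac15,2]$. For $1\le\omega\le\sqrt{17}$, define $b_t(\omega)$ by
$$
e^{-it\omega}\,b_t(\omega)=t^{1/2}\int e^{-it(s\omega^2+1/s)/2}\chi(s)\,ds .
$$
The substitution $y=\omega s^{1/2}-s^{-1/2}$ gives $b_t(\omega)=t^{1/2}\int e^{-ity^2/2}F(y,\omega)\,dy$. Here $F$ is smooth, compactly supported in $y$, and $F(0,\omega)=\omega^{-3/2}$. Stationary phase, applied to $F$ and its $\omega$-derivatives, shows that $b_t\to\sqrt{2\pi}\,e^{-i\pi/4}\omega^{-3/2}$ in $C^\infty$ as $t\to\infty$.

So for large $t$ the Fourier coefficients of $a/b_t(\omega)$ are bounded in $\ell^1$. By (1) it suffices to estimate $G=I_{b_t(\omega)}$. Since $\omega^2/2=A-\sum_j\cos\xi_j$, the variables separate:
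$$
G(t,x)=t^{1/2}\int\chi(s)\,e^{-it(As+\frac1{2s})}\prod_{j=1}^dB_{x_j}(ts)\,ds,\qquad
B_\nu(r)=\int_0^{2\pi}e^{i(\nu\xi+r\cos\xi)}\,d\xi. \tag{2}
$$

For integers $n$ we have $B_n=2\pi i^{|n|}J_{|n|}$. We replace each Bessel function by its classical Debye approximation. For $v\ge0$ and $s\ge v+h$, let
$$
\theta_v(s)=\int_v^s\sqrt{1-v^2/\rho^2}\,d\rho,\qquad
D_v(s)=\sqrt{\frac2{\pi t}}\;\frac{\cos(t\theta_v(s)-\pi/4)}{(s^2-v^2)^{1/4}},
$$
and let $D_v(s)=0$ for $s<v+h$. The following standard estimate is proved in Section 4.

**Lemma 2.** *Uniformly in real $v\ge0$,*
$$
\sup_{s\in S}\big(|J_{tv}(ts)|+|D_v(s)|\big)\lesssim t^{-1/3},\qquad
\int_S|J_{tv}(ts)-D_v(s)|\,ds\lesssim t^{-1}.
$$

Put $v_j=|x_j|/t$, and order the coordinates so that $v_1\ge\dots\ge v_d\ge0$. Replace the factors $J_{tv_j}(ts)$ in (2) by $D_{v_j}(s)$, one at a time. Each replacement costs $O(t^{1/2}\,t^{-1}\,t^{-(d-1)/3})$. Expanding the cosines, we get
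$$
G(t,x)=c_x\,t^{-\frac{d-1}2}\sum_{\varepsilon\in\{\pm1\}^d}e^{-\frac{i\pi}4\sum_j\varepsilon_j}K_\varepsilon+O\big(t^{-\frac{2d+1}6}\big),\qquad |c_x|=(2\pi)^{d/2}, \tag{3}
$$
where
$$
K_\varepsilon=\int_{S\cap[v_1+h,\infty)}\frac{e^{it\psi(s)}\,\chi(s)\,ds}{\prod_j(s^2-v_j^2)^{1/4}},\qquad
\psi(s)=-As-\frac1{2s}+\sum_{j=1}^d\varepsilon_j\theta_{v_j}(s).
$$

For $d=2,3,4$ the error in (3) is $O(t^{-5/6})$, $O(t^{-7/6})$, $O(t^{-3/2})$, which is acceptable. Since $\frac12+\frac14=\frac34$ and $1+\frac16=\frac76$, the theorem is reduced to the following statement.

**Proposition 3.** *Uniformly in $v_1\ge\dots\ge v_d\ge0$ and in the signs,*
$$
|K_\varepsilon|\lesssim t^{-1/(2d)}\quad(d=2,3),\qquad |K_\varepsilon|\lesssim\log t\quad(d=4).
$$
*The same holds with $\chi$ replaced by any function of bounded $C^1(S)$ norm.*

## 3. Proof of Proposition 3

For $d=4$ the integrand is $O(1/(s-v_1))$, so $|K_\varepsilon|\lesssim\log(3/h)\lesssim\log t$. From now on $d\in\{2,3\}$.

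### 3.1. The phase is never too flat

**Lemma 4.** *Let $s\in S$ with $s>v_1$, and put $\delta_j=s-v_j$. Then*
$$
\sum_{k=2}^{d+1}\delta_1^k\,|\psi^{(k)}(s)|\gtrsim\begin{cases}\delta_1^2,&d=2,\\ \delta_1^3\,\delta_3^{-3/2},&d=3.\end{cases}
$$

*Proof.* We use the following inequality for real numbers:
$$
|\alpha_1|\ge|\alpha_2|,\quad\lambda_1\ge\lambda_2\ge0\quad\Longrightarrow\quad
\lambda_1|\alpha_1+\alpha_2|\le2\,|\lambda_1\alpha_1+\lambda_2\alpha_2|. \tag{4}
$$
Indeed, $|\lambda_1\alpha_1+\lambda_2\alpha_2|$ is at least $\lambda_1|\alpha_1|$ if the signs of $\alpha_1,\alpha_2$ agree, and at least $\lambda_1(|\alpha_1|-|\alpha_2|)$ if they differ.

In the variable $u=s^{-2}\approx1$,
$$
\psi'(s)=f(u):=\frac u2-A+\sum_j\varepsilon_j\sqrt{1-v_j^2u}.
$$
Put
$$
z_j=\frac{v_j^2}{1-v_j^2u},\qquad p_j=\frac{\varepsilon_jz_j}{\sqrt{1+uz_j}},\qquad q_j=p_jz_j,\qquad T_k=\sum_jp_jz_j^k .
$$
The sequences $z_j$, $|p_j|$, $|q_j|$ are nonincreasing in $j$, and $|p_j|\le z_j$. Since $1+uz_j=s^2/(s^2-v_j^2)$, we also have $1+z_j\approx1/\delta_j$. Differentiation gives
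$$
f'=\tfrac12(1-T_0),\qquad f''=-\tfrac14T_1,\qquad f'''=-\tfrac38T_2 .
$$
By the chain rule, $|f^{(k)}|\lesssim|\psi''|+\dots+|\psi^{(k+1)}|$. As $\delta_1\le3$, it suffices to show that
$$
N:=|1-T_0|+\sum_{k=1}^{d-1}\delta_1^k|T_k|\gtrsim\begin{cases}1,&d=2,\\ \delta_1\delta_3^{-3/2},&d=3.\end{cases} \tag{5}
$$
If $z_1\le\frac16$, then $|T_0|\le\frac12$ and all $\delta_j\approx1$, so (5) holds. We may therefore assume $z_1>\frac16$, so that $\delta_1\approx1/z_1$.

*The case $d=2$.* By (4), $|T_0|\le2|T_1|/z_1\lesssim N$. Hence $1\le|1-T_0|+|T_0|\lesssim N$.

*The case $d=3$.* We claim that
$$
|q_1+q_2|+|q_3|\lesssim|T_1|+|T_2|/z_1\lesssim z_1N. \tag{6}
$$
Since $q_1+q_2+q_3=T_1$, it is enough to bound one of the two terms on the left.

- If $z_3\ge\frac34z_1$, then every $|q_j|$ lies between $\frac9{16}|q_1|$ and $|q_1|$. Two of the three $q_j$ have the same sign, so $|T_1|\ge\frac18|q_1|\ge\frac18|q_3|$.
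- If $z_3<\frac34z_1$, then (4) with $\alpha_j=q_j$ and $\lambda_j=z_j-z_3$ gives $\frac14z_1|q_1+q_2|\le2|T_2-z_3T_1|$.

This proves (6). By (4) once more, $|p_1+p_2|\le2|q_1+q_2|/z_1\lesssim N$. Since $1-p_3=(1-T_0)+(p_1+p_2)$, we conclude that
$$
N\gtrsim|1-p_3|+\delta_1|q_3| .
$$
If $z_3\le\frac12$, then $|1-p_3|\ge\frac12$ and $\delta_3\approx1$. If $z_3>\frac12$, then $|q_3|\approx z_3^{3/2}\approx\delta_3^{-3/2}$. Either way (5) follows. ∎

### 3.2. Dyadic summation

Split the domain of $K_\varepsilon$ into the intervals $S_\delta=S\cap[v_1+\delta,\,v_1+2\delta]$, where $\delta=h,2h,4h,\dots$. Put
$$
\mu=\mu(\delta)=\begin{cases}\delta^{1/2},&d=2,\\ \delta^{1/2}(\delta+v_1-v_3)^{-1/4},&d=3.\end{cases}
$$
On $S_\delta$, the amplitude of $K_\varepsilon$ is $\chi$ times a positive decreasing function of size $O(\mu/\delta)$. Its supremum and total variation are therefore $O(\mu/\delta)$. In particular, $S_\delta$ contributes $O(\mu)$.

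By Lemma 4, there is a constant $c>0$ such that at each point of $S_\delta$,
$$
|\psi^{(k)}|\ge c\,\mu^{2d}\delta^{-k}\quad\text{for some }k\in\{2,\dots,d+1\}. \tag{7}
$$
Each function $\psi^{(k)}\pm c\mu^{2d}\delta^{-k}$ is algebraic of bounded degree, so it either vanishes identically or has $O(1)$ zeros (see the note below). Cutting at the isolated zeros divides $S_\delta$ into $O(1)$ intervals, on each of which (7) holds with a fixed $k$. By van der Corput's lemma, such an interval contributes
$$
\lesssim\frac\mu\delta\,\big(t\mu^{2d}\delta^{-k}\big)^{-1/k}=\mu\,(t\mu^{2d})^{-1/k}.
$$
Combining the two bounds,
$$
|K_\varepsilon|\lesssim\sum_\delta\mu\,\min\big\{1,\ (t\mu^{2d})^{-1/(d+1)}\big\}.
$$
Now $\mu(2\delta)\ge2^{1/4}\mu(\delta)$ and $2d>d+1$. So the terms with $\mu\le t^{-1/(2d)}$ and the terms with $\mu>t^{-1/(2d)}$ are each dominated by a geometric series with sum $O(t^{-1/(2d)})$. This proves Proposition 3. ∎

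*Note on the number of zeros.* Let $R_j=\sqrt{s^2-v_j^2}$. After multiplication by powers of $s$ and the $R_j$, each function in question has the form $H(s)=P(s,R_1,\dots,R_d)$, where $P$ is a polynomial of bounded degree. The product $\prod_\pm\big(X-P(s,\pm R_1,\dots,\pm R_d)\big)$ is a polynomial in $(X,s)$ of bounded degree, monic in $X$. Write it as $X^l\,\Pi(X,s)$ with $\Pi(0,\cdot)\not\equiv0$. If the analytic function $H$ is not identically zero, then $\Pi(H(s),s)\equiv0$. Hence every zero of $H$ is a root of $\Pi(0,\cdot)$.

## 4. Proof of Lemma 2

Put $r=ts$ and $\nu=tv$. Clearly $|D_v|\lesssim t^{-1/2}h^{-1/4}=t^{-1/3}$. Since $t^{-1/3}h=t^{-1}$, both assertions follow once we show that, for $s\in S$,
$$
|J_\nu(r)-D_v(s)|\lesssim t^{-1/3}\begin{cases}e^{(s-v)/h},&s<v+h,\\ \big((s-v)/h\big)^{-7/4},&s\ge v+h.\end{cases} \tag{8}
$$

**The range $s<v+h$.** We use Schläfli's formula [DLMF, 10.9.17],
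$$
J_\nu(r)=\frac1{2\pi i}\int_{\infty-\pi i}^{\infty+\pi i}e^{r\sinh z-\nu z}\,dz. \tag{9}
$$
Integrate along the boundary of the half-strip $\operatorname{Re}z\ge\sigma$, $|\operatorname{Im}z|\le\pi$, where $\sigma=t^{-1/3}$. Since $r\sinh\sigma=r\sigma+O(1)$,
$$
|J_\nu(r)|\lesssim e^{-\nu\sigma}\Big(\frac1r+\int_{-\pi}^{\pi}e^{r\sinh\sigma\cos\phi}\,d\phi\Big)\lesssim(r\sigma)^{-1/2}e^{(r-\nu)\sigma}.
$$
This is the first line of (8).

**The range $s\ge v+h$.** We use the Liouville–Green substitution [O, Ch. 6]. Fix $\nu$ and let $r$ vary in $(\nu,\infty)$. Regard $W=\sqrt{\pi/2}\,(r^2-\nu^2)^{1/4}J_\nu(r)$ as a function of
$$
\Theta=\sqrt{r^2-\nu^2}-\nu\arccos(\nu/r)=t\theta_v(s).
$$
Bessel's equation $(r\partial_r)^2J_\nu+(r^2-\nu^2)J_\nu=0$ becomes
$$
W''+W=-UW,\qquad U=\frac{r^2(r^2+4\nu^2)}{4(r^2-\nu^2)^3}.
$$
Since $\rho^2/(\rho^2-\nu^2)$ is nonincreasing in $\rho$,
$$
V:=\int_\Theta^\infty U(\tau)\,d\tau\le\frac54\int_r^\infty\frac{\rho^3\,d\rho}{(\rho^2-\nu^2)^{5/2}}\le\frac{5r^2}{4(r^2-\nu^2)^{3/2}} .
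$$
For fixed $\nu$ we have $\sqrt{\pi r/2}\,J_\nu(r)=\cos(r-\frac{\nu\pi}2-\frac\pi4)+o(1)$ as $r\to\infty$ [DLMF, 10.7.8]. This says that $W-\cos(\Theta-\frac\pi4)\to0$. Hence
$$
W(\Theta)=\cos(\Theta-\tfrac\pi4)+\int_\Theta^\infty\sin(\Theta-\tau)\,U(\tau)W(\tau)\,d\tau ,
$$
because the difference of the two sides solves $Y''+Y=0$ and tends to zero.

Gronwall's inequality now gives $|W-\cos(\Theta-\frac\pi4)|\le e^V-1$. For $s\in S$ with $s\ge v+h$ we have $V\lesssim t^{-1}(s-v)^{-3/2}\le1$. Thus $|J_\nu(r)-D_v(s)|\lesssim t^{-3/2}(s-v)^{-7/4}$, which is the second line of (8). ∎

This proves Theorem 1 for periodic $a$ and $x\in\mathbb Z^d$.

## 5. Real $x$ and nonperiodic amplitudes

Extend $a$ to a function in $C_c^\infty(\mathbb R^d)$. The Fourier transform of $a/b_t(\omega)$ is then bounded in $L^1$. As in (1), it suffices to bound $G(t,x)$ for $x\in\mathbb R^d$. Formula (2) remains valid. Since $B_{-\nu}=e^{-2\pi i\nu}B_\nu$, we may assume that all $x_j\ge0$.

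Let $\Gamma$ be the path in the upper half-plane from $0$ to $-\frac\pi2+i\infty$ given by $\cos\xi(\tau)=1+i\tau$, $\tau\ge0$. Substitute $\xi=\frac\pi2+iz$ in (9), and use the contour formed by $\Gamma$, $[0,2\pi]$ and $\Gamma+2\pi$. This gives
$$
B_\nu(r)=2\pi e^{i\pi\nu/2}J_\nu(r)+(1-e^{2\pi i\nu})\,e^{ir}\beta_\nu(r),\qquad
\beta_\nu(r)=\int_0^\infty e^{-r\tau}e^{i\nu\xi(\tau)}\xi'(\tau)\,d\tau .
$$
Here $|e^{i\nu\xi}|\le1$ and $|\xi'|=|\tau^2-2i\tau|^{-1/2}\le\tau^{-1/2}$. So $|\beta_\nu(r)|\lesssim r^{-1/2}$ and $|\beta_\nu'(r)|\lesssim r^{-3/2}$, uniformly in $\nu\ge0$.

Since $\theta_0(s)=s$, the extra term in $B_\nu(ts)$ equals $t^{-1/2}s^{-1/2}e^{it\theta_0(s)}$ times a function of bounded $C^1(S)$ norm. Apart from that function, it is a factor of the kind already treated, with $v_j=0$ and $\varepsilon_j=1$.

Therefore, up to the same error as in (3), $G$ is $t^{-(d-1)/2}$ times a sum of at most $3^d$ integrals. After reordering the velocities, each is covered by Proposition 3. This completes the proof of Theorem 1. ∎

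## Appendix: optimality

Optimality is known [CI, Remark 1(i)] and is not part of Theorem 1. For completeness we show that, for smooth periodic nowhere vanishing $a$, the quantity $\sup_{x\in\mathbb Z^d}|I_a(t,x)|$ is bounded below by a multiple of the stated rate for all large $t$. Take $x=(n,\dots,n)$ with $n=\lfloor t/\sqrt{2A}\rfloor$.

**Dimensions 2 and 3.** We use a Knapp example, as in [YZ]. Write $\xi_j=\frac\pi2+\eta_j$ and $L=\sum_j\eta_j$, so that $\omega^2=2A+2\sum_j\sin\eta_j$. Let $\gamma=\frac14$ if $d=2$ and $\gamma=\frac13$ if $d=3$. For a small fixed $\kappa>0$, consider the box
$$
Q=\{|L|\le\kappa t^{-1/2},\ \ |\eta_j|\le\kappa t^{-\gamma}\text{ for }j<d\}.
$$
On $Q$ we have $\sum_j\sin\eta_j=L+O(\kappa/t)$. For $d=2$ this uses $\sin\eta_1+\sin\eta_2=2\sin\frac L2\cos\frac{\eta_1-\eta_2}2$. Hence $x\cdot\xi-t\omega$ is constant on $Q$ up to $O(\kappa)$.

Let $\varphi\ge0$ be a fixed bump function rescaled affinely to $Q$. Then $|I_\varphi(t,x)|\gtrsim|Q|\approx t^{-1/2-(d-1)\gamma}$, which is the stated rate. The $\ell^1$ norm of the Fourier coefficients of $\varphi$ is a Riemann sum, of bounded mesh, for a fixed rapidly decreasing function, so it is $O(1)$. The same bound then holds for $\varphi/a$, and (1) transfers the lower bound to $I_a$.

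**Dimension 4.** Now all $v_j$ equal $v=\frac13+O(1/t)$.

If $\sum_j\varepsilon_j\ne0$, then $|\psi''|\gtrsim(s-v)^{-1/2}$ for small $s-v$. For small $\delta$, van der Corput's lemma bounds the contribution of $S_\delta$ by $O((t\delta^{3/2})^{-1/2})$. The remaining range contributes $O(1)$ trivially. Hence $K_\varepsilon=O(1)$.

The six terms of (3) with $\sum_j\varepsilon_j=0$ are identical. For them $\psi'(v)=O(1/t)$ and $|\psi''|\approx1$. The range $s-v\ge t^{-1/2}$ contributes $O(1)$, by van der Corput's lemma. The rest contributes
$$
\frac{e^{it\psi(v)}}{2v}\int_h^{t^{-1/2}}\big(1+O(\rho+t\rho^2)\big)\frac{d\rho}\rho=\tfrac14e^{it\psi(v)}\log t+O(1).
$$
So $|G(t,x)|\gtrsim t^{-3/2}\log t$. Applying (1) to the quotient $b_t(\omega)/a$ transfers this bound to $I_a$.
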